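\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,float}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}

\title{Complete Reducibility in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple algebraic group of exceptional type over an algebraically closed field of characteristic $p$. Litterick and Thomas classified the semisimple subgroups of $G$ which are not $G$-completely reducible and whose simple factors have rank at least $3$. For odd $p$ we lower this bound to $2$, and we find the connected centraliser of each subgroup arising. When $G=E_8$ and $p=3$ the conjugacy classes include two-parameter families. We also prove the conjecture that, in any connected reductive group in characteristic not $2$, the product of two commuting connected completely reducible subgroups is completely reducible.
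\end{abstract}

\maketitle

\section{Introduction and results}

Let $G$ be a connected reductive group over an algebraically closed field $K$ of characteristic $p>0$. Following Serre, a closed subgroup is \emph{$G$-completely reducible} ($G$-cr) if every parabolic subgroup containing it has a Levi factor containing it. For $G$ simple of exceptional type the connected $G$-cr subgroups are known \cite{LT19,Tho20}. The classification of connected reductive subgroups therefore comes down to finding the non-$G$-cr ones.

There are none when $p>7$, by Liebeck and Seitz \cite{LS96}. Stewart treated $G_2$ and $F_4$ \cite{SteG2,SteF4}, and studied which simple types occur in the other groups \cite{SteIMRN}. Litterick and Thomas settled the case of good characteristic \cite{LT18}. In bad characteristic they classified the non-$G$-cr subgroups whose simple factors have rank at least $3$ \cite{LT23}; for odd $p$ their list has one member, a subgroup $C_3$ of $E_8$. Our main result admits factors of rank $2$.

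\begin{maintheorem}\label{thm:main}
Let $G$ be simple of type $E_6$, $E_7$ or $E_8$, and let $p$ be an odd bad prime for $G$, so that $p=3$ or $(G,p)=(E_8,5)$. Let $X$ be a non-$G$-cr semisimple subgroup whose simple factors have rank at least $2$. Then $X$ is conjugate to exactly one of the subgroups in Tables \ref{tab:67}--\ref{tab:5}. All of these are non-$G$-cr, and their connected centralisers are as listed.
\end{maintheorem}

For $p=3$ there are three classes in $E_6$ and six in $E_7$, all of type $A_2$. The types occurring in $E_8$ are $A_2$, $G_2$, $C_3$, $A_2A_2$, $A_2B_2$, $A_2G_2$, $A_2A_3$ and $A_2B_3$. For $p=5$ there is one class, of type $B_2$. Some individual examples were known, from \cite{SteIMRN} and \cite[Corollary 2]{Tho15}. Together with \cite{LT18,SteG2,SteF4}, Theorem~\ref{thm:main} gives the reductive subgroups without factors of type $A_1$ in every exceptional group of odd characteristic. It is not the full classification: we do not treat factors of rank $2$ when $p=2$, or factors of type $A_1$. Nor do we compute the socle series on $G$-modules, as is done in \cite{LT23}.

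As in \cite{SteF4,LT18,LT23}, we start from the cohomology of an irreducible subgroup of a Levi factor, with coefficients in the unipotent radical. We then depart from those papers by attaching to each subgroup an optimal cocharacter and a leading term in abelian cohomology. This adapts the instability theory of Kempf \cite{Kem}, Hesselink \cite{Hes} and Kirwan \cite{Kir}; optimal parabolic subgroups for non-$G$-cr subgroups go back to Bate, Martin, R\"ohrle and Tange \cite{BMRT}. Conjugacy, existence and centralisers can then all be determined by hand.

Our second theorem has no hypothesis on ranks. Bate, Martin and R\"ohrle proved it when $p$ is good or $p>3$, and it fails for $p=2$ \cite[Theorem 1.3 and \S5]{BMR08}. The remaining case $p=3$ is conjectured in \cite[\S1]{LT23}; see also \cite{LST}.

\begin{maintheorem}\label{thm:commuting}
Let $G$ be a connected reductive group and $p\neq2$. If $A$ and $B$ are commuting connected $G$-cr subgroups of $G$, then $AB$ is $G$-cr.
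\end{maintheorem}

Applying this repeatedly to the simple factors and the central torus of a subgroup gives the following.

\begin{maincorollary}
With $G$ and $p$ as in Theorem~\ref{thm:main}, every non-$G$-cr connected reductive subgroup of $G$ has a non-$G$-cr simple factor. This factor has type $A_1$ or appears in Tables \ref{tab:67}--\ref{tab:5}.
\end{maincorollary}

In \cite{LT23}, continuous families of classes occur only for $p=2$, and they have one parameter. Larger families exist in characteristic $3$.

\begin{maincorollary}\label{cor:MR}
Let $G=E_8$ and $p=3$. There is a two-parameter family of conjugacy classes of non-$G$-cr subgroups of type $A_2A_2$, all with the same composition factors on $L(G)$. All but finitely many of these classes consist of subgroups which are maximal among proper connected reductive subgroups of $G$.
\end{maincorollary}

\subsection*{Layout of the paper}
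Section~\ref{sec:notation} fixes notation. Section~\ref{sec:prelim} finds the relevant subgroups of Levi factors and develops the theory of leading terms. Theorem~\ref{thm:main} is proved in Sections \ref{sec:A2} and \ref{sec:rest}, and Corollary~\ref{cor:MR} at the end of Section~\ref{sec:rest}. Section~\ref{sec:commuting} proves Theorem~\ref{thm:commuting}, independently of Theorem~\ref{thm:main}. The tables are in Section~\ref{sec:tables}.

\section{Notation}\label{sec:notation}

\subsection{Groups and modules}
Throughout, $p$ is odd and subgroups are closed. A dot denotes conjugation. An irreducible module is denoted by its highest weight, in Bourbaki's ordering, and $0$ or $K$ is the trivial module. We write $W(\mu)$, $H^0(\mu)$ and $T(\mu)$ for the Weyl, induced and tilting modules, and $V^{[r]}$ for a Frobenius twist. The module $V_1|V_2$ is a non-split extension with submodule $V_2$. The cohomology of a semisimple group may be computed on its simply connected cover.

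A subgroup of a classical group is embedded \emph{via $V$} if it acts as $V$ on the natural module. A bar, as in $\bar A_2$, indicates a subgroup generated by long root subgroups. When $p=3$, the short root subgroups of $G_2$ generate a subgroup $\tilde A_2$. This acts as $11$ on the $7$-dimensional module $10$, and its normaliser induces a graph automorphism on it. We write $T_i$ for an $i$-dimensional torus, and $U_iH$ for a connected group with $i$-dimensional unipotent radical and reductive quotient $H$.

\subsection{Parabolic subgroups and shape modules}
Until the end of Section~\ref{sec:rest}, $G$ is simply connected of type $E_6$, $E_7$ or $E_8$. A rational cocharacter $\lambda$ of $G$ defines a parabolic subgroup $P_\lambda=Q_\lambda L_\lambda$ and a projection $c_\lambda\colon P_\lambda\to L_\lambda$. The \emph{level} of a weight is its pairing with $\lambda$. For $j>0$, let $Q_\lambda(j)$ and $Q_\lambda(>j)$ be generated by the root subgroups of level at least $j$ and greater than $j$, respectively. Their quotient is isomorphic as an $L_\lambda$-module to the level $j$ part $V(\lambda,j)$ of the Lie algebra $L(G)$ \cite{ABS}.

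Fix a Levi subgroup $L$ and put $S=Z(L)^\circ$. Let $\Psi$ be the set of non-zero weights of $S$ on $L(G)$. The weight spaces $V_\chi$ ($\chi\in\Psi$) are irreducible $L$-modules, the \emph{shape modules}. Each is a tensor product of modules for the simple factors of $L'$. Up to duals, the non-trivial tensor factors are as follows \cite[Lemma 3.1]{LS96}: $\bigwedge^k$ of the natural module ($k\le3$) in type $A$; natural or half-spin modules in type $D$; and $V_{27}$, $V_{56}$ in types $E_6$, $E_7$.

We use the Weyl-invariant form for which roots of $G$ have squared length $2$. It identifies the rational characters and cocharacters of $S$ with one space $\EE$. If $\Sigma\subseteq\Psi$ lies in an open half-space, $Q_\Sigma$ is generated by the root subgroups of $G$ whose $S$-weights are sums of elements of $\Sigma$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Complete reducibility and complements}
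The following holds for every connected reductive group $G$.

\begin{lemma}[{\cite[Lemma 2.12, Corollaries 3.17 and 3.21]{BMR05}, \cite[Corollary 3.7, Proposition 3.9]{BMR08}}]\label{lem:cr}\leavevmode
\begin{enumerate}
\item A subgroup is $G$-cr if and only if its projection to each simple factor of the adjoint group is completely reducible. A connected reductive subgroup is $G$-cr if and only if its derived subgroup is.
\item Let $F$ be a linearly reductive group of automorphisms of $G$ and $H=C_G(F)^\circ$. A subgroup of $H$ is $H$-cr if and only if it is $G$-cr.
\item If $A$ is $G$-cr then $C_G(A)$ is $G$-cr, and hence reductive. For connected $B\le C_G(A)$, the product $AB$ is $G$-cr if and only if $B$ is $C_G(A)^\circ$-cr.
\end{enumerate}
\end{lemma}

Let $X$ be semisimple and let $P=QL$ be minimal among parabolic subgroups containing $X$. The image $X_0$ of $X$ in $L$ is \emph{$L$-irreducible}, meaning that it lies in no proper parabolic subgroup of $L$. The pair $(L,X_0)$ is determined by $X$ up to conjugacy \cite[Lemma 3.1]{LT23}. Since $p$ is odd, $X\to X_0$ is an isomorphism of algebraic groups \cite[Lemma 3.6.1]{SteU}. Thus
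\[ X=X_\phi:=\{\phi(x)x : x\in X_0\} \]
for a rational cocycle $\phi\colon X_0\to Q$, and $X$ is $G$-cr if and only if $\phi$ is a coboundary. In particular, if $X$ is non-$G$-cr then $H^1(X_0,V_\chi)\ne0$ for some $\chi\in\Psi$.

\subsection{Cohomology of small modules}
Tensor products and direct summands of tilting modules are tilting \cite[II.E]{Jan03}. Hence so are $\bigwedge^kV$ and $S^kV$, for $V$ tilting and $k<p$.

\begin{lemma}\label{lem:vanish}
Let $Y$ be simple and simply connected. Frobenius twisting does not change $H^1(Y,V)$, and this group vanishes in each of the following cases:
\begin{enumerate}
\item $V$ is tilting;
\item no weight of $V$ lies in the root lattice;
\item $V=\mu\otimes V'^{[1]}$, where $\mu\ne0$ is restricted, $W(\mu)$ is irreducible, and $\mu+\alpha$ is not divisible by $p$ in the weight lattice for any simple root $\alpha$.
\end{enumerate}
\end{lemma}

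\begin{proof}
Parts (i) and (ii) are standard. Let $Y_{(1)}$ be the Frobenius kernel. Since $p$ is odd, $H^1(Y_{(1)},K)=0$. For restricted $\mu$, the group $H^1(Y_{(1)},H^0(\mu))$ vanishes unless $\mu\equiv-\alpha \pmod p$ for a simple root $\alpha$ \cite{Jan91}. The remaining claims follow from the five-term exact sequence for $Y_{(1)}\lhd Y$.
\end{proof}

\begin{lemma}\label{lem:a2}
Let $Y=\SL_3$ and $p=3$.
\begin{enumerate}
\item $H^i(Y,11)$ is $K$ for $i=1$ and zero otherwise. For $Z=30$ or $03$, $H^i(Y,Z)$ is $K$ for $i=2$ and zero otherwise.
\item For irreducible $V$, $H^1(Y,11\otimes V^{[1]})$ is $K$ if $V\in\{0,10,01\}$ and zero otherwise.
\item $H^0$ and $H^1$ vanish for $\bigwedge^2(11)$, and are $1$-dimensional for $\bigwedge^3(11)$. Also $H^1(Y,S^2(11))=0$.
\item $\bigwedge^3(20)$ has no trivial composition factor, and $H^1(Y,\bigwedge^3(20))\cong K$.
\item Let $(Z_1,Z_2,Z_3)$ be $(11,K,11)$, $(K,11,Z)$ or $(Z^*,11,Z)$, with $Z=30$ or $03$. Then the Yoneda product of non-zero classes in $\Ext^1(Z_1,Z_2)$ and $\Ext^1(Z_2,Z_3)$ is non-zero.
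\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $H^0(11)=0|11$ and $H^0(30)=11|30$. By \cite{Jan91} we have $H^1(Y_{(1)},H^0(11))=(10+01)^{[1]}$. Hence $H^1(Y_{(1)},11)=(0+10+01)^{[1]}$, which gives (ii).

For (iii), $\Hom(11,11)=K$ and $\Ext^1(11,11)=0$ give the claims about $\bigwedge^2$ and $S^2$, and show that $S^2(11)^Y=K$. The symmetric square of the spin module for $B_3$ is $\bigwedge^3(100)+0$, and the spin module restricts to $\tilde A_2<G_2<B_3$ as $11+0$. Thus $\bigwedge^3(11)\cong S^2(11)+11$.

For (iv), put $U=20$, a tilting module. The composition factors of $\bigwedge^3U$ are $11$, $11$, $30$ and $03$. In the Koszul complex
\[ 0\to \textstyle\bigwedge^3U\to\bigwedge^2U\otimes U\to U\otimes S^2U\to S^3U\to0 \]
the two middle terms are tilting. By their characters, their fixed spaces have dimensions $0$ and $1$. The second is spanned by $\sum x_i\otimes\partial\det/\partial x_i$, whose image in $S^3U$ is $3\det=0$. The long exact sequence now gives (iv).

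For (v), the second class is represented by $H^0(Z_3)=Z_2|Z_3$. So the kernel of the product map is the image of $\Ext^1(Z_1,H^0(Z_3))$. This group is $\Hom(\operatorname{rad}W(Z_1),H^0(Z_3))$, which is zero because $Z_3$ is not a composition factor of $\operatorname{rad}W(Z_1)$.
\end{proof}

\subsection{Irreducible subgroups of Levi factors}

\begin{proposition}\label{prop:list}
Let $G$ and $p$ be as in Theorem~\ref{thm:main}. Let $X_0\le L'$ be $L$-irreducible with no factor of type $A_1$, and suppose $H^1(X_0,V_\chi)\neq0$ for some $\chi\in\Psi$. If $p=5$ then $L'=D_7$ and $X_0=B_2$ via $20+0$. If $p=3$ then $X_0$ is $L$-conjugate to one of the following, where $rs=0$.
\begin{center}\small
\begin{tabular}{c|l}
$L'$ & $X_0$\\\hline
$A_5$ & $A_2$ via $20$\\
$A_6$ & $A_2$ via $11$\\
$D_4$ & $A_2$ via $11+0$\\
$A_2D_4$ & $\bar A_2\tilde A_2$, or its diagonal $A_2$ via $(10^{[s]},11^{[r]}+0)$\\
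$D_6$ & $A_2B_2$ via $(11,0)+(0,10)$\\
$D_7$ & $A_2A_2$, $A_2G_2$ or $A_2B_3$, via a sum of two irreducibles of dimension $7$\\
 & $A_2A_3$ via $(11,0)+(0,010)+0$;\quad $C_3$ via $010+0$\\
 & $A_2$ via $11+11^{[r]}$ $(r>0)$;\quad $G_2$ via $10+01$\\
$E_6$ & $A_2<A_2G_2$ via $(10^{[1]},11)$\\
$E_7$ & $\bar A_2A_2<\bar A_2A_5$, with $A_2<A_5$ via $20$\\
 & its diagonal $A_2$ via $(a^{[r]},20^{[s]})$, with $a\in\{10,01\}$ and $(a,r,s)\ne(10,0,0)$
\end{tabular}
\end{center}
In the last row $a^{[r]}\otimes20^{[s]}$ is a summand of $V_{56}$. All these subgroups are $L$-irreducible.
\end{proposition}

\begin{proof}
The group $L'$ has no factor $A_1$. By the K\"unneth formula, a tensor product of modules for the simple factors of $X_0$ has zero $H^1$ if each tensor factor does.

\emph{Classical factors.} Suppose all factors of $L'$ are classical. The natural module of a factor of type $A$ is irreducible for $X_0$. That of a factor of type $D$ is an orthogonal sum of pairwise non-isomorphic irreducibles. Call the non-trivial irreducibles arising here \emph{constituents}. A constituent $U$ has dimension at most $8$, or is orthogonal of dimension at most $14$. So it is a twist of a restricted module for one simple factor $Y$ of $X_0$. By \cite{Lub}, up to duals and graph automorphisms this is one of:
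\begin{itemize}
\item a natural module for a classical group (including $D_3=A_3$ and $C_2=B_2$);
\item $20$ or $11$ for $A_2$; \ $02$ or $20$ for $B_2$; \ $10$ or $01$ for $G_2$; \ $001$ for $B_3$; \ $010$ for $C_3$.
\end{itemize}
When $Y=G_2$ and $p=3$, we apply the special isogeny so that the least twisted constituent of $Y$ is $10$. The listed modules are irreducible Weyl modules, except for $(A_2,11)$, $(G_2,01)$, $(C_3,010)$ when $p=3$, and $(B_2,20)$ when $p=5$.

Each $V_\chi$ restricts to $X_0$ as a sum of tensor products with at most one factor for each constituent $U$. That factor is $\bigwedge^kU$ with $k\le3$, or its dual, or a spin or half-spin module $\sigma(U)$ for $\SO(U)$ \cite[Proposition 2.7]{LS96}. Assume that no constituent is one of the four exceptions just named, or $(A_2,20)$ with $p=3$. Twists of $(G_2,01)$ by a positive power of Frobenius are allowed.

Suppose $Y$ has just one constituent $U$. We check that Lemma~\ref{lem:vanish}(i) or (ii) applies to each factor. The module $\bigwedge^kU$ is tilting if $k<p$ or $Y=\SL(U)$. Otherwise $k=p=3$, and we may assume that $U$ is self-dual of dimension $6$, $7$ or $8$. In even dimension a central element acts as $-1$. In dimension $7$, $\bigwedge^3U$ is a summand of the tilting module $\sigma(U)\otimes\sigma(U)$. As for $\sigma(U)$:
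\begin{itemize}
\item it is minuscule when $U$ is a natural orthogonal module;
\item it is $U$ or $100+0$ for $(B_3,001)$, and $U+0$ for $(G_2,10)$;
\item it is the irreducible Weyl module $11$ for $(A_2,11)$ and $(G_2,01)$ with $p=5$;
\item it has highest weight $11$, $13$, $110$ for $(B_2,02)$, $(B_2,20)$, $(C_3,010)$ respectively, and these lie outside the root lattice.
\end{itemize}

By dimensions, $Y$ has at most two constituents. If it has two, then up to twists the factors they contribute are sums of irreducible Weyl modules, or $01+0$ or $01$ for $G_2$. The highest weights are zero, fundamental, $02$ for $B_2$, or $11$ for $A_2$ with $p=5$. If the two twists agree, the tensor product is a twist of a tilting module. Otherwise Lemma~\ref{lem:vanish}(iii) applies to each non-trivial summand of the less twisted factor. Note that $H^1(G_2,01)=0$ for $p=3$, since $W(01)=01|10$.

So one of the excluded constituents occurs, and dimensions leave exactly the listed cases. In type $D$ there is always a summand of odd dimension, so the module determines $X_0$ up to $L$-conjugacy.

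\emph{$L'=E_6$.} By \cite{LS04} (see \cite[Theorem 3.1]{Tho15}), $X_0$ is $E_6$ or lies in a maximal subgroup $F_4$, $C_4$, $A_2^3$, $A_2G_2$, $G_2$ or $A_2$ ($p=5$). The groups $E_6$, $F_4$, $C_4$ have zero $H^1$ on $V_{27}$, as otherwise $E_7$ would have a non-cr subgroup of that type, contrary to \cite{LT23}. Their other irreducible subgroups without $A_1$ factors, inside $F_4$ or $C_4$, lie in $B_4<D_5$, in $\bar A_2\tilde A_2<A_2^3$, or in $C_2C_2$. The last centralises a torus \cite[\S5.2]{Tho15}. So only $A_2^3$ needs attention here.

For $A_2^3$, the module $V_{27}$ is a sum of tensor products of two $3$-dimensional modules, and Lemma~\ref{lem:vanish} applies to every subgroup in question. For $G_2$, it is a summand of $S^2(10)$. This is tilting for $G_2$ and $\bar A_2$, and Lemma~\ref{lem:a2}(iii) handles $\tilde A_2$. For the maximal $A_2$, the composition factors $22$ and $11$ are not linked to $0$.

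For $A_2G_2$ we have $V_{27}=(10,10)+(02,0)$. By Lemmas \ref{lem:vanish} and \ref{lem:a2}(ii), cohomology arises only for the diagonal subgroup of $A_2\tilde A_2$ via $(10^{[1]},11)$. Replacing $10$ by $01$ gives a conjugate under $N_{G_2}(\tilde A_2)$. Also $A_2G_2$ is normalised by a graph automorphism of $E_6$ centralising $G_2$, so there is one $E_6$-class. It is irreducible because it has a $21$-dimensional composition factor on $V_{27}$.

\emph{$L'=E_7$.} Here $X_0$ is $E_7$, for which $V_{56}$ is tilting, or it lies in $A_7$, $G_2C_3$, $A_2$ ($p=5$) or $\bar A_2A_5$. In $A_7$, $V_{56}=\bigwedge^2U+\bigwedge^2U^*$ with $U$ tilting. In $G_2C_3$, the subgroup $X_0$ contains $C_3$, whose centre acts as $-1$. For the maximal $A_2$, the weights $60$ and $06$ are not linked to $0$.

In $\bar A_2A_5$ we have $V_{56}=(10,U)+(01,U^*)+(0,\bigwedge^3U)$. The first two summands have zero $H^1$ by Lemma~\ref{lem:vanish}. By the classical case, the third contributes only if $p=3$ and $U$ is a twist of $20$. The listed subgroups have no trivial composition factor on $V_{56}$, and have one of dimension at least $15$. No irreducible $A_2$ or $A_2A_2$ in a proper Levi subgroup of $E_7$ has both properties; the Levi types to check are $A_2$, $A_2^2$, $A_5$, $A_6$, $D_4$ and $E_6$. So the listed subgroups are irreducible. By \cite[Corollary 2]{Tho15}, one of the two untwisted diagonal subgroups is $E_7$-reducible when $p=3$. It must be the one via $(10,20)$.
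\end{proof}

\subsection{Leading terms}\label{sec:leading}
Let $X_0\le L'$ be semisimple and $L$-irreducible. Then $C=C_G(X_0)^\circ$ is reductive with maximal torus $S$. It acts on $M=H^1(X_0,L(G))$. Put
\[ M_\chi=H^1(X_0,V_\chi),\qquad M(\lambda,j)=H^1(X_0,V(\lambda,j)),\qquad \Omega=\{\chi\in\Psi:M_\chi\ne0\}. \]
For $\lambda\in\EE$, a cocycle $\phi\colon X_0\to Q_\lambda(j)$ has a \emph{leading term} in $M(\lambda,j)$, namely the class of its image in $V(\lambda,j)$. The \emph{support} of a class $v$ is the set of $\chi$ for which its component in $M_\chi$ is non-zero.

We call a non-zero $v\in M(\lambda,1)$ \emph{semistable} if, for every $c\in C\cap L_\lambda$, the vector $\lambda$ is the shortest $\mu\in\EE$ with $(\chi,\mu)\ge1$ for all $\chi\in\supp(c\cdot v)$. Equivalently, $\lambda/\|\lambda\|^2$ lies in the convex hull of each of these supports. We call $(\lambda,\phi)$ \emph{optimal} if $\phi$ takes values in $Q_\lambda(1)$ and has semistable leading term.

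We shall use the following condition.
\begin{equation}\tag{$*$}
\text{For each $\chi\in\Psi$, every vector of $V_\chi^{X_0}$ is the image of an element of $Q_{\{\chi\}}^{X_0}$.}
\end{equation}
This is automatic at $\chi$ if $2\chi\notin\Psi$. It also holds at $\chi$ if $V_\chi^{X_0}=V_\chi^H$ for some $X_0\le H\le L'$ with $H^1(H,V_{k\chi})=0$ for all $k\geq2$. Under $(*)$, the roots of $C$ are the $\chi$ with $V_\chi^{X_0}\ne0$.

\begin{lemma}\label{lem:lead}
Assume $(*)$. Let $u\in Q_\lambda$, and suppose that $X_\phi$ and $u\cdot X_\phi$ are both given by cocycles with values in $Q_\lambda(j)$. Then $u\in Q_\lambda(j)(C\cap Q_\lambda)$, and the two leading terms are equal.
\end{lemma}

\begin{proof}
Suppose $u\in Q_\lambda(i)$ with $i<j$. Reducing modulo $Q_\lambda(>i)$ shows that $X_0$ fixes the image of $u$ in $V(\lambda,i)$. By $(*)$, some $c\in C\cap Q_\lambda(i)$ has the same image. Replace $u$ by $uc^{-1}\in Q_\lambda(>i)$, and $\phi$ by $c\phi c^{-1}$, which has the same leading term. After finitely many steps $u\in Q_\lambda(j)$, and then the images of the two cocycles in $V(\lambda,j)$ differ by a coboundary.
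\end{proof}

\begin{proposition}\label{prop:optimal}\leavevmode
\begin{enumerate}
\item Every non-$G$-cr subgroup with image $X_0$ in a minimal parabolic overgroup is conjugate to $X_\phi$ for some optimal pair $(\lambda,\phi)$.
\item Assume $(*)$, and let $(\lambda,\phi)$ and $(\lambda',\phi')$ be optimal. Then $X_\phi$ is non-$G$-cr. If $g\cdot X_\phi=X_{\phi'}$, then $g=nu$ with $u\in Q_\lambda$, $n\in N_G(X_0)$ and $n\cdot\lambda=\lambda'$. In particular $C_G(X_\phi)\le P_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Consider those $\lambda\in\EE$ for which the subgroup is conjugate to some $X_\phi$ with $\phi(X_0)\subseteq Q_\lambda(1)$. They form a non-empty finite union of rational polyhedra $\{\mu:(\chi,\mu)\ge1\text{ for }\chi\in\Sigma\}$, not containing $0$. Choose a shortest such $\lambda$, with cocycle $\phi$ and leading term $v$.

Let $c\in C\cap L_\lambda$. After changing $c\cdot\phi$ by a coboundary, its values involve only weights in $\supp(c\cdot v)$ and weights of level greater than $1$. Suppose some $\mu$ shorter than $\lambda$ had $(\chi,\mu)\ge1$ on this support. Then for small $t>0$ the shorter vector $\lambda+t(\mu-\lambda)$ would also be in our set. So $v$ is non-zero and semistable.

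(ii) By Lemma~\ref{lem:lead}, $\phi$ is not a coboundary in $Q_\lambda$, so $X=X_\phi$ is non-$G$-cr. Let $v$ be the leading term of $\phi$, and put $\mu=g^{-1}\cdot\lambda'$. Then
\begin{equation}\label{eq:mu}
X\le P_\mu,\quad c_\mu(X)\text{ is $G$-cr},\quad\text{and a $Q_\mu$-conjugate of $X$ lies in }Q_\mu(1)L_\mu .
\end{equation}
These properties persist if we replace $\mu$ by a $P_\mu$-conjugate. They also persist if we conjugate $X$ and $\mu$ simultaneously by an element of $Q_\lambda(C\cap L_\lambda)$. We use these two operations to normalise $(X,\mu)$.

Since $P_\lambda\cap P_\mu$ contains a maximal torus, we may assume that $\mu$ commutes with $\lambda$. Then $X_0=c_\lambda(X)$ lies in $P_\mu\cap L_\lambda$. It is $L_\lambda$-cr, so we may assume that $\mu$ centralises $X_0$. Conjugating within $C\cap L_\lambda$, we may assume $\mu\in\EE$. Now $c_\mu(X)$ is an $L_\mu$-cr subgroup of $(Q_\lambda\cap L_\mu)X_0$. After conjugating by $Q_\lambda\cap L_\mu$, it equals $X_0$. Thus $X=X_\psi$ with $\psi(X_0)\subseteq Q_\lambda\cap Q_\mu$.

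Among the cocycles cohomologous to $\psi$ in $Q_\lambda\cap Q_\mu$, choose one with values in $Q_\Sigma$, where $\Sigma$ is closed under addition in $\Psi$ and is minimal. Suppose $\chi\in\Sigma$ is not a sum of two or more elements of $\Sigma$. Then $Q_\Sigma/Q_{\Sigma\setminus\{\chi\}}\cong V_\chi$, and by minimality the image of $\psi$ in $M_\chi$ is non-zero. This applies to the weights of $\Sigma$ of least level for $\lambda$, and to those of least level for $\mu$.

Lemma~\ref{lem:lead} for $\mu$, with \eqref{eq:mu}, gives $(\chi,\mu)\ge1$ for all $\chi\in\Sigma$. The same lemma for $\lambda$ shows that the least level on $\Sigma$ is $1$, and that $\psi$ has leading term $c\cdot v$ for some $c\in C\cap L_\lambda$. So $\supp(c\cdot v)\subseteq\Sigma$. Semistability gives $\|\lambda'\|=\|\mu\|\ge\|\lambda\|$, with equality only if $\mu=\lambda$. By symmetry, equality holds.

Undoing the normalisations, $g^{-1}\cdot\lambda'=u^{-1}\cdot\lambda$ for some $u\in Q_\lambda$. Then $n=gu^{-1}$ sends $\lambda$ to $\lambda'$ and $u\cdot X_\phi$ to $X_{\phi'}$. Projecting to the Levi factors shows that $n$ normalises $X_0$.
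\end{proof}

The cup product and the Lie bracket define a product $[\ ,\ ]$ on $H^*(X_0,L(G))$. It is $C$-equivariant, and symmetric on $H^1$.

\begin{lemma}\label{lem:lift}
Let $v\in M(\lambda,1)$. If $v$ is the leading term of a cocycle, then $[v,v]=0$ in $H^2(X_0,V(\lambda,2))$.

Conversely, assume $(*)$, that $[v,v]=0$, and that all weights have level at most $2$. Assume also that either $M(\lambda,j)=0$ for all $j>1$, or no root of $C$ has level in $(0,1)$. Put $I=[V(\lambda,1)^{X_0},v]\subseteq M(\lambda,2)$. Then the $Q_\lambda$-classes of cocycles with leading term $v$ form a torsor under $\bigl(\bigoplus_{j>1}M(\lambda,j)\bigr)/I$. For each such cocycle $\phi$,
\[ \dim C_{Q_\lambda}(X_\phi)=\dim(C\cap Q_\lambda)-\dim I. \]
\end{lemma}

\begin{proof}
The group $Q_\lambda(1)/Q_\lambda(>2)$ is $L_\lambda$-equivariantly isomorphic to $\bigoplus_{1\le j\le2}V(\lambda,j)$, with product $a+b+\frac12[a,b]$. Indeed, the exponential map gives such an isomorphism over $\mathbb{Q}$, and it is defined over $\mathbb{Z}[\frac12]$. In these coordinates a cocycle consists of ordinary cocycles $\phi_j$ for $1\le j<2$, together with a cochain $\phi_2$ whose coboundary is $-\frac12[\phi_1,\phi_1]$. This gives the condition on $[v,v]$.

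Conjugation by $y\in V(\lambda,1)^{X_0}$ adds $[y,\phi_1]$ to $\phi_2$. This gives the description of the classes under $Q_\lambda(1)$, and the dimension of the centraliser in $Q_\lambda(1)$. By Lemma~\ref{lem:lead}, it remains only to account for root subgroups of $C$ of level in $(0,1)$. If these exist, then there is a single class with leading term $v$. Each of them stabilises that class, and so adds $1$ to the dimension of the centraliser.
\end{proof}

\section{Types $A_2$ and $A_2A_2$}\label{sec:A2}

In this section $p=3$. For each $X_0$ in Proposition~\ref{prop:list} we find the semistable vectors up to conjugacy and apply Lemma~\ref{lem:lift}. Three remarks apply here and in Section~\ref{sec:rest}.

First, if $G$ is $E_7$ or $E_8$, then some element of $G$ inverts a maximal torus of $L$. It preserves the $L$-class of $X_0$, by Proposition~\ref{prop:list}. So some element of $N_G(X_0)$ inverts $S$.

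Second, let $(\lambda,\phi)$ be optimal. By Proposition~\ref{prop:optimal}(ii), $C_G(X_\phi)$ is an extension by $C_{Q_\lambda}(X_\phi)$ of the stabiliser in $C_G(X_0)\cap L_\lambda$ of the class of $\phi$. When the leading term determines the class, this is the stabiliser of the leading term.

Third, the subgroups $X_0$ are pairwise non-conjugate, as their types, Levi subgroups or composition factors on shape modules differ. Classes with the same $X_0$ will be distinguished by their centralisers, except in Sections \ref{sec:a2d4} and \ref{sec:family}.

\subsection{$L'$ of type $A_5$ or $E_7$}\label{sec:a5}
Here $\Omega=\{\pm\chi\}$, where $V_\chi$ is the third exterior power of the natural module, or $V_{56}$. In $G=E_7$, the exterior cube occurs only for the class of $A_5$-Levi subgroups lying in $E_6$. By Lemma~\ref{lem:a2}(iv), $\dim M_\chi=1$.

No non-trivial shape module has a fixed vector. So $(*)$ holds, and $C$ is generated by $S$ and the root subgroups orthogonal to $L'$. The weight $2\chi$ is a root of $G$, and its reflection swaps $\pm\chi$. For $\lambda=\chi/\|\chi\|^2$, all levels are at most $2$ and $V(\lambda,2)$ is trivial. Every non-zero $v\in M_\chi$ is semistable, and $S$ is transitive on these vectors. We get one class. Its connected centraliser is $U_1T_1$ for $A_5<E_7$, it is $U_1\bar A_2$ for $A_5<E_8$, and it is $U_1$ in the other cases.

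\subsection{$L'$ of type $A_6$}\label{sec:a6}
Let $G=E_8$, and let $U$ be the natural module for $L'$. We may write weights as pairs $(a,b)$, with $\|(a,b)\|^2=a^2/2+b^2/14$. Up to duals the shape modules are as follows.
\[
\begin{array}{c|ccccc}
\chi&(\pm2,0)&(0,\pm2)&(0,\pm4)&(\pm1,\pm3)&(\pm1,\pm1)\\\hline
V_\chi&0&\bigwedge^3U&U&U&\bigwedge^2U\\
\dim M_\chi&0&1&1&1&0
\end{array}
\]
The last row comes from Lemma~\ref{lem:a2}. The fixed vector in $\bigwedge^3U$ is fixed by the overgroup $G_2$ of $X_0$, and $H^1(G_2,U)=0$. So $(*)$ holds, and $C=\bar A_1A_1$ has roots $(\pm2,0)$ and $(0,\pm2)$.

For the second factor, the part of $M$ with $a=0$ has the composition factor $4=1\otimes1^{[1]}$, with weights $\pm4$, $\pm2$. Thus the root vectors $e$, $f$ of this factor induce isomorphisms between $M_{(0,2)}$ and $M_{(0,4)}$.

Let $v$ be semistable with $[v,v]=0$. Its support lies on a line missing the origin. Suppose it contains two of the weights $(\pm1,\pm3)$. Then $M(\lambda,1)$ is a $2$-dimensional irreducible module for a factor $A_1\le L_\lambda$. So $v$ is conjugate to a weight vector and is not semistable. Up to the Weyl group of $C$, the support is therefore a single weight or a pair $\{(0,b),(1,\pm3)\}$ with $b\in\{2,4\}$. The pair $\{(0,2),(1,3)\}$ is not semistable, because $(0,2)$ is the point of this segment nearest the origin.

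We next exclude the pairs involving $(1,-3)$. Let $v_\chi$ span $M_\chi$. The bracket $V_{(0,4)}\times V_{(1,-3)}\to V_{(1,1)}$ is the exterior product. The cup square of a non-zero class in $H^1(X_0,11)$ is non-zero by Lemma~\ref{lem:a2}(v), and it is antisymmetric. Hence $[v_{(0,4)},v_{(1,-3)}]\ne0$. Since $H^2(X_0,U)=0$, the part of $H^2(X_0,L(G))$ with $a=1$ has only the weights $(1,\pm1)$. So $f$ is injective on its weight space $(1,1)$. Applying $f$, which kills $v_{(1,-3)}$, gives $[v_{(0,2)},v_{(1,-3)}]\neq0$. In both cases $[v,v]\neq0$.

Four supports remain. They are $\{(0,4)\}$, $\{(1,3)\}$, $\{(0,4),(1,3)\}$ and $\{(0,2)\}$, with level functions
\[ b/4,\qquad (7a+3b)/16,\qquad (a+b)/4,\qquad b/2. \]
In each case $C\cap L_\lambda$ preserves the support, so $v$ is semistable, and $v$ is unique up to $S$. In the first three cases all levels are at most $1$. Each gives one class, with connected centraliser $U_1\bar A_1$, $U_2T_1$ and $U_2$ respectively.

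In the last case $[v,v]\in H^2(X_0,U)=0$, and $I=[e,v]K=M(\lambda,2)$. The classes over $v$ thus correspond to the vectors of $M(\lambda,3/2)=M_{(1,3)}+M_{(-1,3)}$, a natural module for $\bar A_1$. Its two orbits give two classes, with connected centralisers $\bar A_1$ and $U_1$.

For $G=E_7$ only the weights with $a=0$ occur. We get two classes, with supports $\{(0,4)\}$ and $\{(0,2)\}$ and connected centralisers $U_1$ and $1$.

\subsection{$L'$ of type $D_4$}\label{sec:d4}
For $G=E_6$, $E_7$, $E_8$, the set $\Psi$ is a root system of type $A_2$, $C_3$, $F_4$ respectively. We regard the roots of $A_2$ as short. Long roots give trivial modules. Short roots give $8$-dimensional modules, on which $X_0$ acts as $11+0$. So $(*)$ holds, $C$ has root system $\Psi$, and $\Omega$ is the set of short roots, each of multiplicity $1$.

Let $v\in M(\lambda,1)$ and $\chi\in\supp v$. If another short root $\chi'$ of level $1$ makes an angle of $60^\circ$ or $90^\circ$ with $\chi$, then $\beta=\chi'-\chi$ is a root of $C\cap L_\lambda$. Moreover $M_\chi+M_{\chi'}$ is a natural module for the corresponding $A_1$. Using the root subgroup for $\beta$, we can remove the $\chi'$-component of $v$. Any other component affected has smaller inner product with $\chi$ than $\chi'$ has. So we can remove all components at $60^\circ$, and then all those at $90^\circ$.

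The remaining weights other than $\chi$ are at $120^\circ$ to $\chi$. No two of them are at $120^\circ$ to each other, since three such roots sum to zero. We may therefore repeat the argument among them. The root subgroups now used are orthogonal to $\chi$, and so fix $M_\chi$. Thus a conjugate of $v$ has support $\{\chi\}$ or $\{\chi,\chi'\}$, where $\theta=\chi+\chi'$ is a short root. Each possibility is unique up to $N_C(S)$.

For support $\{\chi\}$ we have $\lambda=\chi/\|\chi\|^2$ and $M(\lambda,1)=M_\chi$, and no level exceeds $1$. This gives one class. Its connected centraliser is $U_3T_1$, $U_7A_1A_1$ or $U_{15}B_3$, for $G=E_6$, $E_7$, $E_8$.

For support $\{\chi,\chi'\}$ we have $\lambda=\theta^\vee$. The module $M(\lambda,1)$ for $C\cap L_\lambda$ is respectively a sum of two weight spaces, the module $(1,1)$ for $A_1A_1$, or the spin module for $B_3$. It has a semi-invariant quadratic form which is non-zero at $v$. So the support of every conjugate of $v$ contains two weights with sum $\theta$, and $v$ is semistable. Its connected stabiliser is $1$, $A_1$ or $G_2$.

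All levels are integers at most $2$, and $H^2(X_0,V(\lambda,2))=0$ by Lemma~\ref{lem:a2}(i). The root vector of $C$ for $\chi'$ maps $v$ onto a generator of $M_\theta$, so $I=M(\lambda,2)$. We get one class, with connected centraliser $U_2$, $U_6A_1$ or $U_{14}G_2$.

\subsection{$L'$ of type $A_2D_4$}\label{sec:a2d4}
Here $G=E_8$. Let $\ve_1,\ve_2,\ve_3$ have equal length and sum $0$. The weights in $\Psi$ are $\pm\ve_i$, $\pm2\ve_i$ and $\ve_i-\ve_j$. As modules for $A_2D_4$, the corresponding shape modules have dimensions $3\cdot8$, $3\cdot1$ and $1\cdot8$. Only the last have fixed vectors. So $(*)$ holds, and $C=A_2$ has roots $\ve_i-\ve_j$, all of which lie in $\Omega$.

By Lemmas \ref{lem:vanish} and \ref{lem:a2}(ii), there are no other weights in $\Omega$ unless $X_0$ is diagonal with $(r,s)=(0,1)$. In that case $\dim M_{\pm\ve_i}=1$. Put
\[ \chi_0=\ve_1-\ve_2,\quad\chi_1=\ve_1,\quad\chi_2=-\ve_3,\quad\chi_3=\ve_2-\ve_3,\quad\theta=\ve_1-\ve_3. \]

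If the support of $v$ consists of roots of $C$, we argue as for $E_6$ in Section~\ref{sec:d4}. The condition $[v,v]=0$ holds because $v$ is pulled back along $X_0\to\tilde A_2$. We obtain two classes, with supports $\{\chi_0\}$ and $\{\chi_0,\chi_3\}$ and connected centralisers $U_3T_1$ and $U_2$.

Now let $(r,s)=(0,1)$, and let $v_\chi$ span $M_\chi$. The module $V_{2\ve_1}$ is $30$ or $03$, so $H^2(X_0,V_{2\ve_1})\cong K$. The brackets $V_{\chi_1}\times V_{\chi_1}\to V_{2\ve_1}$ and $V_{\chi_0}\times V_{\chi_2}\to V_{2\ve_1}$ contract the $8$-dimensional factors by their invariant form. The first also takes the exterior product of the $3$-dimensional factors. By Lemma~\ref{lem:a2}(v) and antisymmetry of cup squares, both $[v_{\chi_1},v_{\chi_1}]$ and $[v_{\chi_0},v_{\chi_2}]$ are non-zero.

Suppose $[v,v]=0$ and $\supp v$ contains some $\pm\ve_i$. After conjugating, it contains $\chi_1$. The term $[v_{\chi_1},v_{\chi_1}]$ must be cancelled by another pair of weights with sum $2\ve_1$. Up to swapping $\ve_2$ and $\ve_3$, the only such pair is $\{\chi_0,\chi_2\}$. Hence $\lambda=\theta^\vee$ and $v=\sum_{k=0}^3x_kv_{\chi_k}$.

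The weights of level $2$ are $2\ve_1$, $-2\ve_3$ and $\theta$, and $H^2(X_0,V_\theta)=0$. So $[v,v]=0$ is equivalent to
\[ x_1^2=cx_0x_2,\qquad x_2^2=c'x_1x_3 \]
for certain non-zero constants $c,c'$. The solutions with $x_1\neq0$ have all coordinates non-zero and are determined by $(x_0,x_1)$. They form a single $S$-orbit. They are semistable because $C\cap L_\lambda=S$. Again $I=M(\lambda,2)=M_\theta$, so we obtain one more class, with connected centraliser $U_2$.

This class differs from the one with support $\{\chi_0,\chi_3\}$. Indeed $N_G(X_0)\cap L_\lambda$ normalises $S$, and so preserves the size of a support; now apply Lemma~\ref{lem:lead} and Proposition~\ref{prop:optimal}(ii).

\subsection{$L'$ of type $E_6$}\label{sec:e6}
The module $V_{27}=10^{[1]}\otimes11+02^{[1]}$ has no fixed vector, and its $H^1$ is $1$-dimensional. So $(*)$ holds. For $G=E_7$ we have $\Psi=\Omega=\{\pm\ve_1\}$ and $C=S$. This gives one class, with trivial connected centraliser.

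For $G=E_8$ we have $C=\bar A_2$ with roots $\ve_i-\ve_j$, and $\Omega=\{\pm\ve_i\}$. A vector supported on two weights which differ by a root is conjugate under $C\cap L_\lambda$ to a weight vector, so is not semistable. The semistable supports are therefore $\{\ve_1\}$ and $\{\ve_1,-\ve_3\}$, up to $N_G(X_0)$. In both cases the levels are at most $2$, and the shape modules of level greater than $1$ are trivial. Each gives one class, with connected centraliser $U_2\bar A_1$ and $U_3$ respectively.

\subsection{$L'$ of type $D_7$}\label{sec:family}
Here $G=E_8$ and $\Psi=\{\pm\chi,\pm2\chi\}$, where $V_\chi$ is a half-spin module and $V_{2\chi}$ is the natural module. We identify $S$ with $K^*$ through $\chi$, and put $Q=Q_{\{\chi\}}$. Let $X_0$ be $A_2A_2$, or its diagonal subgroup via $11+11^{[r]}$ with $r>0$. Then $X_0<G_2G_2$, and for this overgroup
\[ V_\chi=(10,10)+(10,0)+(0,10)+0,\qquad V_{2\chi}=(10,0)+(0,10). \]
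The fixed vector $y\in V_\chi$ lifts, since $H^1(G_2G_2,V_{2\chi})=0$. So $(*)$ holds, and $C=A_1$ has roots $\pm\chi$.

By Lemma~\ref{lem:a2}, both $M_\chi$ and $M_{2\chi}$ are $2$-dimensional, with one coordinate for each factor $G_2$. As in Section~\ref{sec:a6}, the non-trivial $C$-composition factors of $M$ have highest weight $4$. So $[y,\,\cdot\,]\colon M_\chi\to M_{2\chi}$ is an isomorphism, and we use it to identify both spaces with $K^2$.

Every $v\in M_\chi$ satisfies $[v,v]=0$. For $A_2A_2$ this holds because $H^2(A_2A_2,V_{2\chi})=0$, and for the diagonal subgroup it follows by restriction. By Lemma~\ref{lem:lift}, the fibre of $H^1(X_0,Q)\to M_\chi$ over $v$ is a torsor under $K^2/Kv$. Every non-trivial class is represented by an optimal pair with $P_\lambda=QL$. So by Proposition~\ref{prop:optimal}, the $G$-classes we seek are the $N_L(X_0)$-orbits on the non-trivial elements of $H^1(X_0,Q)$.

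The natural module is a sum of two non-isomorphic irreducibles of odd dimension. Hence $C_L(X_0)=S$, and $L$ induces every automorphism of $X_0$. Thus $N_L(X_0)/X_0=S\times\Gamma$, where $\Gamma\cong\operatorname{Out}(X_0)$ is the stabiliser of $y$.

Let $\gamma_i$ be an element of the $i$-th factor $G_2$ inducing a graph automorphism on $\tilde A_2$. Up to an inner automorphism it acts on $11=\mathfrak{psl}_3$ as $x\mapsto-x^{\mathsf T}$, since this map has determinant $1$. This map is $-1$ on the centre of $\mathfrak{sl}_3$, so $\gamma_i$ acts as $-1$ on $H^1(\tilde A_2,11)$. Therefore $\gamma_i$ changes the sign of the $i$-th coordinate of $K^2$. After scaling the basis, $\Gamma$ acts on $K^2$ as
\[
\Gamma=\begin{cases}\text{the group of signed permutation matrices}&\text{if }X_0=A_2A_2,\\ \{\pm1\}&\text{if }X_0=A_2.\end{cases}
\]

The central element $(-1,\gamma_1\gamma_2)$ of $S\times\Gamma$ acts trivially on $M_\chi$ and as $-1$ on $M_{2\chi}$. It thus has a unique fixed point in each fibre. These fixed points give an $(S\times\Gamma)$-equivariant choice of origin in the fibres. We conclude that the $G$-classes correspond bijectively to the non-zero pairs $(v,w)\in K^2\times K^2$ modulo
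\begin{equation}\label{eq:family}
(v,w)\sim(s\gamma v,\ s^2\gamma w+t\gamma v)\qquad(s\in K^*,\ t\in K,\ \gamma\in\Gamma).
\end{equation}
Those with $v=0$ are parametrised by $\mathbb{P}^1/\Gamma$, and have connected centraliser $U_1$. Those with $v\ne0$ have trivial connected centraliser. They are parametrised, modulo $\Gamma$, by the points $(v_1:v_2:v_1w_2-v_2w_1)$ of the weighted projective plane $\mathbb{P}(1,1,3)$.

\section{The remaining types}\label{sec:rest}

\subsection{$L'$ of type $D_6$}\label{sec:d6}
Let $X_0=A_2B_2$. The half-spin modules restrict as $(11+0)\otimes01$, so have zero $H^0$ and $H^1$. In particular nothing arises in $E_7$.

In $E_8$ the weights are $(\pm2,0)$ and $(0,\pm2)$ on trivial modules, $(\pm1,0)$ and $(0,\pm1)$ on half-spin modules, and $(\pm1,\pm1)$ on natural modules. So $(*)$ holds, $C=\bar A_1\bar A_1$, and $\Omega=\{(\pm1,\pm1)\}$ with multiplicities $1$. Two weights of $\Omega$ of level $1$ differ by a root, so a semistable vector has a single weight in its support. We may take this to be $(1,1)$, and then no level exceeds $1$. We get one class, with connected centraliser $U_2T_1$.

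\subsection{$L'$ of type $D_7$}\label{sec:d7}
We keep the notation $\chi$, $2\chi$ of Section~\ref{sec:family}.

Let $X_0$ be $A_2A_3$, $A_2B_3$ or $C_3$ with $p=3$, or $B_2$ with $p=5$. A central element of the simply connected cover of $X_0$ acts as $-1$ on $V_\chi$. So $V_\chi$ has zero $H^0$ and $H^1$, and $(*)$ holds. Also $\dim M_{2\chi}=1$, since $W(11)$, $W(010)$ and $W(20)$, respectively for $A_2$, $C_3$ and $B_2$, have radical $K$. We obtain one class in each case, with support $\{2\chi\}$. Its connected centraliser is $V_{2\chi}^{X_0}$, which is trivial for $A_2B_3$ and is $U_1$ otherwise.

For $X_0=A_2G_2$, the first part of Section~\ref{sec:family} applies with $M_\chi\cong M_{2\chi}\cong K$. There are two classes. They have supports $\{\chi\}$ and $\{2\chi\}$, and connected centralisers $1$ and $U_1$.

Finally let $X_0=G_2$ via $10+01$. It lies in $G_2G_2$, so $(*)$ holds and $C=A_1$ has roots $\pm\chi$. We have $V_\chi=11+10+01+0$, where $11=10\otimes01$. The natural module has the character of the adjoint module of $G_2$, so $V_\chi$ has the character of $W(11)$.

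From $H^0(10)=10$ and $H^0(01)=10|01$ we see that $10$ and $01$ have zero $H^1$ and $H^2$. So the trivial composition factor of $W(11)$ is a direct summand of its radical, and $\dim H^1(G_2,11)=1$. Hence $\dim M_\chi=1$, while $M_{2\chi}=H^2(X_0,V_{2\chi})=0$. There is one class, with support $\{\chi\}$ and connected centraliser $U_1$. This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:MR}]
Take the subgroups $X$ of type $A_2A_2$ given by \eqref{eq:family} with $v\ne0$. They have the composition factors of $X_0$. The image of $C_G(X)$ in $L$ lies in $S$ and fixes $v$, so $C_G(X)$ is unipotent.

Suppose $X<H<G$, with $H$ maximal among proper connected reductive subgroups. Then $Z(H)=1$, and $X$ projects non-trivially to each simple factor of $H$. So $H$ is semisimple with no factor $A_1$. If $H$ is non-$G$-cr, then by Theorem~\ref{thm:main} it lies in one of five classes, of type $A_2B_2$, $A_2G_2$, $A_2A_3$ or $A_2B_3$. If $H$ is $G$-cr, then it lies in no proper parabolic subgroup, so it is a maximal connected subgroup. By \cite{LS04,CST} it is then $A_8$, $A_2E_6$, $G_2F_4$ or $F_4$.

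It now suffices to show that $\SL_3\times\SL_3$ has finitely many classes of homomorphisms, with given weights, into each simple factor of these groups. A classical factor has natural module of dimension at most $9$. In this range the only non-split extensions of irreducibles are between $0$ and a twist of $11$, so there are finitely many modules. For $G_2$, $F_4$ and $E_6$, the claim follows from \cite{LT19,Tho20} for completely reducible images, and from \cite{SteG2,SteF4} and Theorem~\ref{thm:main} for the others.
\end{proof}

\section{Commuting subgroups}\label{sec:commuting}

We now prove Theorem~\ref{thm:commuting}. By \cite[Theorem 1.3]{BMR08} and Lemma~\ref{lem:cr}(i), we may assume that $p=3$ and that $G$ is simple, simply connected and exceptional.

\begin{lemma}\label{lem:rank2}
If $p=3$ and $H$ is simple of rank at most $2$, then every connected reductive subgroup of $H$ is $H$-cr.
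\end{lemma}

\begin{proof}
It suffices to consider a non-trivial semisimple subgroup of a proper parabolic subgroup. This maps onto the derived subgroup $A_1$ of the Levi factor. The weights of that $A_1$ on the unipotent radical are at most $3$, and $H^1(A_1,m)=0$ for $m\le3$.
\end{proof}

The lemma settles $G=G_2$. The case $F_4$ follows from the case $E_6$ by Lemma~\ref{lem:cr}(ii), applied to a graph involution. So let $G=E_n$, with $n$ minimal such that some product $AB$ is non-$G$-cr.

The connected centraliser of a non-central semisimple element has simple factors which are classical or of type $E_m$ with $m<n$. By Lemma~\ref{lem:cr}(ii) and minimality, it cannot contain $AB$. Thus
\begin{equation}\label{eq:central}
\text{every semisimple element centralising $AB$ lies in $Z(G)$.}
\end{equation}
Put $C=C_G(A)^\circ$. By \eqref{eq:central}, both $A$ and $C$ are semisimple, with centres in $Z(G)$. By Lemma~\ref{lem:cr}(iii), $B$ is non-$C$-cr. Lemma~\ref{lem:rank2} then shows that $C$ has a simple factor of rank at least $3$.

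Let $S$ be a maximal torus of $C$, and take $L=C_G(S)$ to be a standard Levi subgroup. Then $A\le L'$ is $L$-irreducible, $S=Z(L)^\circ$, and $L'$ has rank between $1$ and $n-3$. Suppose $L'$ has a factor $\SL_2$. Then $A$ projects onto it, so $Z(A)\ne1$. This forces $G=E_7$, and $L'$ contains the central involution $h_{\alpha_2}(-1)h_{\alpha_5}(-1)h_{\alpha_7}(-1)$. So in this case $\alpha_2$, $\alpha_5$ and $\alpha_7$ are roots of $L$.

Let $D\le C$ be generated by $S$ and the root subgroups of $G$ orthogonal to $L'$. The possibilities for $(L',D)$ are now as follows.
\begin{center}\small
\begin{tabular}{c|l}
$G$&$(L',D)$\\\hline
$E_6$&$(A_2,A_2^2)$, $(A_3,A_1^2T_1)$\\
$E_7$&$(A_1^3,D_4)$, $(A_1^4,A_1^3)$, $(A_1A_3,A_3)$, $(A_2,A_5)$, $(A_3,A_1A_3)$,\\
&$(A_4,A_2T_1)$, $(A_2^2,A_2T_1)$, $(D_4,A_1^3)$\\
$E_8$&$(A_2,E_6)$, $(A_3,D_5)$, $(A_4,A_4)$, $(A_2^2,A_2^2)$, $(D_4,D_4)$,\\
&$(A_5,A_1A_2)$, $(D_5,A_3)$, $(A_2A_3,A_1^2T_1)$
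\end{tabular}
\end{center}
Note that a product $h_{\alpha_i}(-1)h_{\alpha_j}(-1)$ with $i\neq j$ is never central in $G$.

Suppose $C$ is not simple. Then it has rank at least $4$, and its maximal rank subgroup $D$ is not simple. If $D=A_2^2$, then both factors of $C$ have rank $2$, which is impossible. So $G=E_7$ and $L'=\SL_4$. The element $z=-1\in L'$ acts non-trivially only on the $4$-dimensional shape modules, and these are irreducible for $A$. So $z$ centralises $S$ and every root subgroup of $C$. It also centralises $A$, contradicting \eqref{eq:central}.

Thus $C$ is simple. Its roots are projections of roots of $G$, and those of squared length $2$ are exactly the roots of $D$. So $D$ is the subgroup generated by the long root subgroups of $C$. Therefore $C=D$, or $(D,C)$ is $(D_k,B_k)$ with $k\ge3$, or $(D_4,F_4)$, or $(A_1^3,C_3)$ with $G=E_7$.

In each case $D$ is the derived subgroup of a Levi subgroup of $G$. If $C=D$, then $B$ is $C$-cr by Lemma~\ref{lem:cr}, a contradiction. If $C=B_k$, then the kernel of $D\to\SO_{2k}$ is central in $C$. It is generated by a conjugate of some $h_{\alpha_i}(-1)h_{\alpha_j}(-1)$, contradicting \eqref{eq:central}.

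Finally let $C$ be $F_4$ or $C_3$. It is $G$-cr by Lemma~\ref{lem:cr}(iii), and its centraliser contains $A$. So it is irreducible in a proper Levi subgroup $L_1$. The least dimension of a non-trivial irreducible module for $F_4$ is $25$. For $C_3$, the only such modules of dimension less than $13$ are the twists of the natural symplectic module. Moreover $E_7$ has no irreducible $F_4$, and $E_6$ has no irreducible $C_3$ \cite[Theorems 1 and 2]{Tho15}. Hence $(L_1',C)$ is $(E_6,F_4)$ or $(A_5,C_3)$.

In both cases $C$ is the connected fixed-point group of an involutory automorphism of $L_1'$. By Lemma~\ref{lem:cr}, the $G$-cr subgroup $B$ is $L_1'$-cr and hence $C$-cr. This contradiction proves Theorem~\ref{thm:commuting}.\qed

\section{Tables of embeddings for Theorem~\ref{thm:main}}\label{sec:tables}

Each row gives the image $X_0\le L'$ from Proposition~\ref{prop:list} and a set $\Sigma$ of weights, named as in the section indicated. The subgroup is $X=X_\phi$, where $\phi\colon X_0\to Q_\Sigma$ is a cocycle whose image in $M_\chi$ is non-zero for each $\chi\in\Sigma$. We have shown that such a cocycle exists, and that it determines $X$ up to conjugacy once the twists are fixed. The exceptions are the rows marked \eqref{eq:family}, where the classes correspond to the orbits described there.

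When $L'=D_7$ and $\Sigma=\{2\chi\}$, the subgroup $X$ lies in $D_8$. Its natural module is obtained from that of $X_0$ by replacing the summand $11$, $010$ or $20$ with the corresponding tilting module $0|\mu|0$.

\begin{table}[H]
\caption{$G=E_6$ and $G=E_7$, $p=3$. Here $X$ has type $A_2$.}\label{tab:67}
\centering\small
\begin{tabular}{llllll}
\hline
$G$&$L'$&$X_0$&$\Sigma$&$C_G(X)^\circ$&\S\\\hline
$E_6$&$A_5$&via $20$&$\chi$&$U_1$&\ref{sec:a5}\\
&$D_4$&via $11+0$&$\chi$&$U_3T_1$&\ref{sec:d4}\\
&&&$\chi,\chi'$&$U_2$&\\\hline
$E_7$&$A_5<E_6$&via $20$&$\chi$&$U_1T_1$&\ref{sec:a5}\\
&$A_6$&via $11$&$(0,4)$&$U_1$&\ref{sec:a6}\\
&&&$(0,2)$&$1$&\\
&$D_4$&via $11+0$&$\chi$&$U_7A_1A_1$&\ref{sec:d4}\\
&&&$\chi,\chi'$&$U_6A_1$&\\
&$E_6$&in $A_2G_2$ via $(10^{[1]},11)$&$\ve_1$&$1$&\ref{sec:e6}\\\hline
\end{tabular}
\end{table}

\begin{table}[H]
\caption{$G=E_8$, $p=3$. Where both twists occur, $rs=0$.}\label{tab:8}
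\centering\small
\begin{tabular}{llllll}
\hline
$X$&$L'$&$X_0$&$\Sigma$&$C_G(X)^\circ$&\S\\\hline
$A_2$&$A_5$&via $20$&$\chi$&$U_1\bar A_2$&\ref{sec:a5}\\
&$A_6$&via $11$&$(0,4)$&$U_1\bar A_1$&\ref{sec:a6}\\
&&&$(1,3)$&$U_2T_1$&\\
&&&$(0,4),(1,3)$&$U_2$&\\
&&&$(0,2)$&$\bar A_1$&\\
&&&$(0,2),(1,3)$&$U_1$&\\
&$D_4$&via $11+0$&$\chi$&$U_{15}B_3$&\ref{sec:d4}\\
&&&$\chi,\chi'$&$U_{14}G_2$&\\
&$A_2D_4$&via $(10^{[s]},11^{[r]}+0)$&$\chi_0$&$U_3T_1$&\ref{sec:a2d4}\\
&&&$\chi_0,\chi_3$&$U_2$&\\
&&via $(10^{[1]},11+0)$&$\chi_0,\chi_1,\chi_2,\chi_3$&$U_2$&\\
&$D_7$&via $11+11^{[r]}$, $r>0$&\eqref{eq:family}, $v=0$&$U_1$&\ref{sec:family}\\
&&&\eqref{eq:family}, $v\ne0$&$1$&\\
&$E_6$&in $A_2G_2$ via $(10^{[1]},11)$&$\ve_1$&$U_2\bar A_1$&\ref{sec:e6}\\
&&&$\ve_1,-\ve_3$&$U_3$&\\
&$E_7$&in $\bar A_2A_5$ via $(10^{[r]},20^{[s]})$, $r\ne s$&$\chi$&$U_1$&\ref{sec:a5}\\
&&in $\bar A_2A_5$ via $(01^{[r]},20^{[s]})$&$\chi$&$U_1$&\\\hline
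$G_2$&$D_7$&via $10+01$&$\chi$&$U_1$&\ref{sec:d7}\\
$C_3$&$D_7$&via $010+0$&$2\chi$&$U_1$&\ref{sec:d7}\\\hline
$A_2A_2$&$A_2D_4$&$\bar A_2\tilde A_2$&$\chi_0$&$U_3T_1$&\ref{sec:a2d4}\\
&&&$\chi_0,\chi_3$&$U_2$&\\
&$D_7$&via $(11,0)+(0,11)$&\eqref{eq:family}, $v=0$&$U_1$&\ref{sec:family}\\
&&&\eqref{eq:family}, $v\ne0$&$1$&\\
&$E_7$&$\bar A_2A_2<\bar A_2A_5$&$\chi$&$U_1$&\ref{sec:a5}\\\hline
$A_2B_2$&$D_6$&via $(11,0)+(0,10)$&$(1,1)$&$U_2T_1$&\ref{sec:d6}\\
$A_2G_2$&$D_7$&via $(11,0)+(0,10)$&$\chi$&$1$&\ref{sec:d7}\\
&&&$2\chi$&$U_1$&\\
$A_2A_3$&$D_7$&via $(11,0)+(0,010)+0$&$2\chi$&$U_1$&\ref{sec:d7}\\
$A_2B_3$&$D_7$&via $(11,0)+(0,100)$&$2\chi$&$1$&\ref{sec:d7}\\\hline
\end{tabular}
\end{table}

\begin{table}[H]
\caption{$G=E_8$, $p=5$.}\label{tab:5}
\centering\small
\begin{tabular}{llllll}
\hline
$X$&$L'$&$X_0$&$\Sigma$&$C_G(X)^\circ$&\S\\\hline
$B_2$&$D_7$&via $20+0$&$2\chi$&$U_1$&\ref{sec:d7}\\\hline
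\end{tabular}
\end{table}

\begin{thebibliography}{99}\small
\bibitem{ABS} H. Azad, M. Barry and G. Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra \textbf{18} (1990).
\bibitem{BMR05} M. Bate, B. Martin and G. R\"ohrle, \emph{A geometric approach to complete reducibility}, Invent. Math. \textbf{161} (2005).
\bibitem{BMR08} M. Bate, B. Martin and G. R\"ohrle, \emph{Complete reducibility and commuting subgroups}, J. Reine Angew. Math. \textbf{621} (2008).
\bibitem{BMRT} M. Bate, B. Martin, G. R\"ohrle and R. Tange, \emph{Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. \textbf{365} (2013).
\bibitem{CST} D. A. Craven, D. I. Stewart and A. R. Thomas, \emph{A new maximal subgroup of $E_8$ in characteristic $3$}, Proc. Amer. Math. Soc. \textbf{150} (2022).
\bibitem{Hes} W. H. Hesselink, \emph{Desingularizations of varieties of nullforms}, Invent. Math. \textbf{55} (1979).
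\bibitem{Jan91} J. C. Jantzen, \emph{First cohomology groups for classical Lie algebras}, in Progr. Math. \textbf{95}, Birkh\"auser, 1991.
\bibitem{Jan03} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{Kem} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978).
\bibitem{Kir} F. C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton Univ. Press, 1984.
\bibitem{LS96} M. W. Liebeck and G. M. Seitz, \emph{Reductive subgroups of exceptional algebraic groups}, Mem. Amer. Math. Soc. \textbf{121} (1996).
\bibitem{LS04} M. W. Liebeck and G. M. Seitz, \emph{The maximal subgroups of positive dimension in exceptional algebraic groups}, Mem. Amer. Math. Soc. \textbf{169} (2004).
\bibitem{LST} A. J. Litterick, D. I. Stewart and A. R. Thomas, \emph{Complete reducibility and subgroups of exceptional algebraic groups}, arXiv:2209.11310.
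\bibitem{LT18} A. J. Litterick and A. R. Thomas, \emph{Complete reducibility in good characteristic}, Trans. Amer. Math. Soc. \textbf{370} (2018).
\bibitem{LT19} A. J. Litterick and A. R. Thomas, \emph{Reducible subgroups of exceptional algebraic groups}, J. Pure Appl. Algebra \textbf{223} (2019).
\bibitem{LT23} A. J. Litterick and A. R. Thomas, \emph{Complete reducibility in bad characteristic}, arXiv:2304.08388.
\bibitem{Lub} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001).
\bibitem{SteG2} D. I. Stewart, \emph{The reductive subgroups of $G_2$}, J. Group Theory \textbf{13} (2010).
\bibitem{SteF4} D. I. Stewart, \emph{The reductive subgroups of $F_4$}, Mem. Amer. Math. Soc. \textbf{223} (2013).
\bibitem{SteIMRN} D. I. Stewart, \emph{Non-$G$-completely reducible subgroups of the exceptional algebraic groups}, Int. Math. Res. Not. (2013); arXiv:1201.5310.
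\bibitem{SteU} D. I. Stewart, \emph{On unipotent algebraic $G$-groups and $1$-cohomology}, Trans. Amer. Math. Soc. \textbf{365} (2013).
\bibitem{Tho15} A. R. Thomas, \emph{Simple irreducible subgroups of exceptional algebraic groups}, J. Algebra \textbf{423} (2015); arXiv:1310.2563.
\bibitem{Tho20} A. R. Thomas, \emph{The irreducible subgroups of exceptional algebraic groups}, Mem. Amer. Math. Soc. \textbf{268} (2020).
\end{thebibliography}

\end{document}
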